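\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, tikz, hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fill}{Fill}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

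\title{Minimal triangulations of odd-dimensional polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every odd dimension $2m+1$, convex polytopes with $n$ vertices all of whose triangulations have at least $(2-o(1))\,n^m/m!$ simplices, even if additional vertices are allowed. This doubles the classical lower bound in odd dimensions at least five. It shows that coning from a vertex is asymptotically optimal in the worst case in every dimension, as Sleator, Tarjan and Thurston proved in dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Triangulations decompose a convex polytope into simplices, and the number of simplices controls the cost of procedures such as volume computation and the approximation of fixed points~\cite{DRS}. Finding a smallest triangulation is NP-hard already in dimension three~\cite{BDR}. The corresponding extremal problem asks for the least number $\tau_d(n)$ such that every $d$-polytope with $n$ vertices can be triangulated with at most $\tau_d(n)$ simplices. Coning from a vertex shows that $\tau_d(n)$ is at most the maximal number of facets $\mu_d(n)$, which is given by McMullen's Upper Bound Theorem~\cite{McMullen}.

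In even dimensions this bound is asymptotically attained by cyclic polytopes, for reasons that depend only on face numbers. In odd dimensions face numbers account for only half of it. The three-dimensional case was settled by Sleator, Tarjan and Thurston~\cite{STT}, who used hyperbolic volume to prove that $\tau_3(n)=2n-10$ for large $n$. They also suggested a linear programming approach in terms of fillings of cycles. This approach was carried out by Mathieu and Thurston in unpublished work described in~\cite{DEW}, and by Doyle, Ellison and Wang~\cite{DEW}, who extended the formula to all $n\geq 13$. Further results on such fillings can be found in~\cite{Ellison}. For odd $d\geq 5$, the best bounds we are aware of are
\[
\left(\tfrac12-o(1)\right)\mu_d(n)\ \leq\ \tau_d(n)\ \leq\ \mu_d(n).
\]

In this paper we close this gap. For every fixed $m\geq 1$ we prove that
\[
\tau_{2m+1}(n)=\frac{2\,n^m}{m!}+O\big(n^{m-1/10}\big),
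\]
so that $\tau_d(n)/\mu_d(n)$ tends to $1$ in every dimension. Our polytopes are convex hulls of equally spaced points on a trigonometric curve. The lower bound also holds for triangulations with arbitrary additional vertices, and for the number of bistellar flips needed to reduce the boundary of the polytope to that of a simplex.

Hyperbolic volume enters the proof only in dimension three, where we use it as in~\cite{STT}. The passage to higher dimensions is combinatorial. We place the boundary of our polytope in a family of cycles that is closed, up to small errors, under taking links of certain edges and under contracting them. Contraction of edges was used by Pournin~\cite{Pournin} to bound flip distances in polygons. We contract a random matching, and sort the simplices of a filling according to the edges of the matching they contain. This splits the filling into fillings of smaller cycles of the same family.

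The material is arranged in four further sections. Section~\ref{sec:triangulations} recalls the known bounds, states the main theorem and translates it into the language of chains. In Section~\ref{sec:polytopes} we construct the polytopes and describe almost all of their facets. Section~\ref{sec:zigzag} contains the decomposition of fillings, which reduces the main theorem to a statement about two-dimensional cycles. That statement is proved in Section~\ref{sec:plane}. The facts we need about ideal tetrahedra are collected in Appendix~\ref{app:volume}.

\section{Triangulations of polytopes}\label{sec:triangulations}

Let $Q$ be a convex polytope of dimension $d$ with $n$ vertices. We refer to~\cite{DRS} for general background.

\begin{definition}
A \defn{Steiner triangulation} of $Q$ is a finite geometric simplicial complex whose union is $Q$. It is a \defn{triangulation} if all its vertices are vertices of $Q$. Its \defn{size} is its number of $d$-simplices. We denote by $\tau_d(n)$ the maximum, over all $d$-polytopes with $n$ vertices, of the minimal size of a triangulation.
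\end{definition}

By the Upper Bound Theorem~\cite{McMullen}, the polytope $Q$ has at most $\mu_d(n)$ facets, where
\[
\mu_{2m}(n)=\frac{n}{n-m}\binom{n-m}{m},\qquad \mu_{2m+1}(n)=2\binom{n-m-1}{m}.
\]
A pulling triangulation of $Q$ is a cone over part of a triangulated boundary, and this boundary is isomorphic to that of a simplicial polytope with $n$ vertices. Hence $\tau_d(n)\leq\mu_d(n)$.

\begin{example}[Cyclic polytopes]\label{ex:cyclic}
Let $T$ be a triangulation of a simplicial $d$-polytope $Q$, and let $m=\lfloor d/2\rfloor$. The $h$-vector of $T$ is nonnegative~\cite{Stanley} and satisfies $h_i(T)-h_{d+1-i}(T)=h_i(\partial Q)-h_{i-1}(\partial Q)$~\cite{McMullenWalkup}. Summing over $i\leq m$ shows that $T$ has size at least $h_m(\partial Q)$. This bound is largest for neighborly polytopes, such as the cyclic ones, and gives
\[
\tau_{2m}(n)\geq\binom{n-m-1}{m},\qquad \tau_{2m+1}(n)\geq\binom{n-m-2}{m}.
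\]
The first number is asymptotic to $\mu_{2m}(n)$, while the second is asymptotic to $\mu_{2m+1}(n)/2$. Cyclic polytopes of odd dimension give nothing more, because the cone from their first vertex has exactly $\binom{n-m-2}{m}$ simplices.
\end{example}

Our main result is that the upper bound is the correct one in odd dimensions as well.

\begin{theorem}\label{thm:main}
Let $m\geq 1$ be fixed. For every sufficiently large $n$ there is a simplicial polytope of dimension $2m+1$ with $n$ vertices all of whose Steiner triangulations have size at least
\[
\frac{2\,n^m}{m!}-O\big(n^{m-1/10}\big).
\]
\end{theorem}

Together with Example~\ref{ex:cyclic} this determines $\tau_d(n)$ asymptotically.

\begin{corollary}
For every fixed $d\geq 2$ we have $\tau_d(n)=(1-o(1))\,\mu_d(n)$.
\end{corollary}

The proof of Theorem~\ref{thm:main} is given in Section~\ref{sec:proof}. From now on $m$ is fixed, $n$ is sufficiently large, and all implied constants depend only on $m$.

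\subsection{Chains and fillings}
Let $V=\Z/n\Z$. We regard real simplicial chains on the vertex set $V$ as elements of the exterior algebra with generators $[v]$ for $v\in V$. An oriented simplex is a monomial $[v_0][v_1]\cdots[v_k]$, and the boundary operator $\partial$ is the antiderivation with $\partial[v]=1$. The norm $\|c\|$ of a chain is the sum of the absolute values of its coefficients. Every map $\rho\colon V\to V$ acts on chains by $[v]\mapsto[\rho(v)]$. This action commutes with $\partial$ and does not increase the norm.

\begin{definition}[{see~\cite{STT,Ellison}}]
A \defn{filling} of a cycle $Z$ is a chain $c$ with $\partial c=Z$. The \defn{filling norm} $\Fill(Z)$ is the minimal norm of a filling of $Z$.
\end{definition}

Since $[v]Z$ is a filling of $Z$, we have $\Fill(Z)\leq\|Z\|$. In particular, any two cycles satisfy
\begin{equation}\label{eq:stable}
\Fill(Z)\geq \Fill(Z')-\|Z-Z'\|.
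\end{equation}
For a simplicial polytope $Q$ with vertices labeled by $V$, we write $[\partial Q]$ for the sum of its coherently oriented facets.

\begin{lemma}\label{lem:steiner}
Every Steiner triangulation of a simplicial polytope $Q$ has size at least $\Fill([\partial Q])$.
\end{lemma}

\begin{proof}
Send each vertex of the triangulation to a vertex of the smallest face of $Q$ containing it, and let $c$ be the image of the sum of the coherently oriented $d$-simplices. Then $\|c\|$ is at most the size of the triangulation. On the boundary we obtain a simplicial map to $\partial Q$ that sends every face of $Q$ into itself. This map has degree one, and so $\partial c=[\partial Q]$.
\end{proof}

\section{Polytopes on a trigonometric curve}\label{sec:polytopes}

Our polytopes are obtained by adding one coordinate to the trigonometric model of the cyclic polytope of dimension $2m$~\cite{Gale}. Set
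\[
z_v=e^{2\pi i v/n},\qquad \eps=n^{-1/2}.
\]

\begin{definition}
For $\theta\in\R/n\Z$, let $\lambda=(-1)^{m+1}e^{-\pi i(2\theta+m+1)/n}$ and define the \defn{height function}
\[
\varphi(z)=\re\big(\lambda(z^{m+1}+\eps z^{m+3})\big)
\]
on the unit circle. The polytope $Q_\theta\subset\C^m\times\R$ is the convex hull of the $n$ points $(z_v,z_v^2,\dots,z_v^m,\varphi(z_v))$ for $v\in V$.
\end{definition}

All these points are vertices, because their first coordinates are distinct points of a circle.

\subsection{Apex maps}
Let $h_k$ now denote the complete homogeneous symmetric polynomial of degree~$k$. For integers $b_0,\dots,b_m$ put
\[
G(b_0,\dots,b_m)=b_0+\dots+b_m+\frac{n}{2\pi}\arg\Big(1+\eps\, h_2\big(z_{b_0},z_{b_0+1},\dots,z_{b_m},z_{b_m+1}\big)\Big),
\]
where the argument is taken close to $0$. The function $G$ is symmetric. It increases by $n$ when one variable increases by $n$, and by $1+O(\eps)$ when one variable increases by~$1$.

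\begin{definition}
Let $A$ be an $m$-tuple of integers. Its \defn{lower apex} $\alpha(A)\in V$ is the class of the smallest integer $b$ with $G(A,b)\geq\theta$. Its \defn{upper apex} $\beta(A)\in V$ is the class of the smallest integer $b$ with $G(A,b)\geq\theta+n/2$.
\end{definition}

Both apices are symmetric in the entries of $A$, and depend only on $\theta$ and on these entries modulo $n$. Consider the chain
\[
Z_\theta=\sum_{A\subset V,\ |A|=m}\ \Big(\prod_{a\in A}[a][a+1]\Big)\big([\alpha(A)]-[\beta(A)]\big).
\]
The factors $[a][a+1]$ have even degree, so their order is irrelevant. Terms with a repeated vertex are zero.

\begin{example}[Dimension three]\label{ex:three}
Let $m=1$, and suppose for a moment that $\eps$ is replaced by $0$, that $\theta$ is an integer and that $n$ is even. Then $\alpha(a)=\theta-a$, and the nondegenerate triangles $\{a,a+1,\theta-a\}$ form a zigzag triangulation of the regular $n$-gon. The triangles $\{a,a+1,\beta(a)\}$ form the perpendicular zigzag, and $Z_\theta$ is the difference of the two. Zigzags also underlie the lower bounds on flip distances of Dehornoy~\cite{Dehornoy} and Pournin~\cite{Pournin}.
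\end{example}

\subsection{Facets}

\begin{proposition}\label{prop:facets}
For all but finitely many $\theta$, the polytope $Q_\theta$ is simplicial of dimension $2m+1$, and can be oriented so that
\[
\big\|[\partial Q_\theta]-Z_\theta\big\|=O(n^{m-1}).
\]
\end{proposition}

\begin{proof}
Affine functions on $\C^m$ restrict on the curve $(z,\dots,z^m)$, $|z|=1$, to the real trigonometric polynomials of degree at most $m$. We view these as Laurent polynomials in $z$. A nonzero one has at most $2m$ zeros, so any $2m+1$ points of the curve are affinely independent.

Let $F$ be a set of $2m$ integers that are distinct modulo $n$, and put
\[
w(z)=\kappa\, z^{-m}\prod_{f\in F}(z-z_f),\qquad \kappa=(-4)^{-m}\prod_{f\in F}e^{-\pi i f/n}.
\]
Then $w(z_t)=\prod_{f\in F}\sin(\pi(t-f)/n)$ for all real $t$. Choose a real trigonometric polynomial $L$ of degree at most $m$ that agrees with $\varphi$ at the points $z_f$. The quotient $\psi=(\varphi-L)/w$ is a Laurent polynomial that is real on the unit circle. Writing $z_F$ for the list of the $z_f$, we have $1/w=\kappa^{-1}z^{-m}\sum_{k\geq0}h_k(z_F)z^{-k}$ near infinity. The part of $\psi$ with positive exponents is therefore
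\[
\frac{\lambda}{2\kappa}\Big(z+\eps\big(z^3+h_1(z_F)z^2+h_2(z_F)z\big)\Big).
\]
It follows that for $z,z'$ on the unit circle,
\begin{equation}\label{eq:difference}
\psi(z')-\psi(z)=\re\Big(\frac{\lambda}{\kappa}\,(z'-z)\big(1+\eps\,h_2(z_F,z,z')\big)\Big).
\end{equation}

The vertices labeled by $F$ and by two further elements $v,v'$ lie on a hyperplane if and only if $\psi(z_v)=\psi(z_{v'})$. By~\eqref{eq:difference} this happens for only two values of $\lambda$. Hence the vertices of $Q_\theta$ are in general position for all but finitely many $\theta$.

Now let $F$ be the union of $m$ disjoint pairs $\{a,a+1\}$ with $a\in A$. Substituting the values of $\lambda$ and $\kappa$ in~\eqref{eq:difference} shows that $\psi(z_{b+1})-\psi(z_b)$ is a positive multiple of
\[
\sin\big(2\pi(G(A,b)-\theta)/n\big).
\]
Thus $b\mapsto\psi(z_b)$ attains its minimum on $V$ at $\alpha(A)$ and its maximum at $\beta(A)$. For this $F$ we also have $w(z_v)\geq0$ for all $v\in V$. Since
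\[
\varphi-\big(L+\psi(z_b)\,w\big)=\big(\psi-\psi(z_b)\big)\,w,
\]
the set $F\cup\{\alpha(A)\}$ is a lower facet of $Q_\theta$ if $\alpha(A)\notin F$, and $F\cup\{\beta(A)\}$ is an upper facet if $\beta(A)\notin F$.

For all but $O(n^{m-1})$ sets $A$, the pairs are disjoint and neither apex lies in $F$ or next to $F$. Indeed, $\alpha(A)=a+r$ with $a\in A$ and $|r|\leq2$ forces $G(A,a+r)\in[\theta,\theta+2)$ modulo $n$. This leaves $O(1)$ values of $a$ once the other elements of $A$ are fixed, and the same holds for $\beta$. The remaining sets $A$ give $2\binom nm-O(n^{m-1})$ facets. These are distinct, because the apex is the only vertex of such a facet with no cyclic neighbor in it. By the Upper Bound Theorem there are only $O(n^{m-1})$ other facets.

It remains to compare signs. By continuity, all simplices $[v_0]\cdots[v_{2m}]$ with $0\leq v_0<\dots<v_{2m}<n$ project to $\C^m$ with the same orientation. Writing facets in this way, $[\partial Q_\theta]$ is the sum of the lower facets minus the sum of the upper ones, up to a global sign. A cyclic permutation of $2m+1$ letters is even, so $\prod_{a\in A}[a][a+1]\cdot[b]$ equals the monomial with the same vertices in increasing order.
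\end{proof}

\section{Zigzag cycles}\label{sec:zigzag}

We will bound the filling norm of $Z_\theta$ by induction within a larger family of cycles. Set
\[
R=\lfloor n^{1/5}\rfloor,\qquad \eta=n^{-1/10},
\]
and fix a partition of $V=\{0,\dots,n-1\}$ into $R$ intervals with $n/R+O(1)$ elements each, called \defn{arcs}.

\subsection{Grids and links}

\begin{definition}
Let $\ell\leq 2n^{1/10}$ be a power of $2$. An \defn{$\ell$-grid} is a set $S\subset V$ obtained by choosing a residue class modulo $\ell$ for each arc, and taking all elements of the arc in that class. For $a\in S$ we denote by $a^+$ the next element of $S$ in cyclic order, and call $e_a=[a][a^+]$ an \defn{edge} of $S$. The edge is \defn{inner} if its two ends lie in the same arc, in which case $a^+=a+\ell$.
\end{definition}

We always write $s=n/\ell$, so that $|S|=s+O(R)$. We identify the edge $e_a$ with the element $a$, and put $e_A=\prod_{a\in A}e_a$. The \defn{contraction} $\rho_S\colon V\to S$ sends $v$ to the first element of $S$ among $v,v+1,v+2,\dots$

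\begin{definition}
Let $1\leq k\leq m$, let $X\in V^{m-k}$ and let $S$ be an $\ell$-grid. For a $k$-subset $A\subset S$ put $\alpha_{X,S}(A)=\rho_S(\alpha(X,A))$ and $\beta_{X,S}(A)=\rho_S(\beta(X,A))$. The \defn{zigzag cycle} of $X$ and $S$ is the $2k$-chain
\[
Z(X,S)=\sum_{A\subset S,\ |A|=k}e_A\,\big([\alpha_{X,S}(A)]-[\beta_{X,S}(A)]\big).
\]
\end{definition}

This chain depends on $\theta$, and $Z(\emptyset,V)=Z_\theta$.

\begin{lemma}\label{lem:basic}
Zigzag cycles have the following properties.
\begin{enumerate}[(1)]
\item The chain $Z(X,S)$ is a cycle.
\item If $S'\subset S$ are grids, then $\rho_{S'}Z(X,S)=Z(X,S')$.
\item If $k-1$ elements of $A$ and one of $\alpha_{X,S}(A)$, $\beta_{X,S}(A)$ are given, then there are $O(1)$ choices for the last element of $A$. In particular, every vertex appears in $O(s^{k-1})$ terms of $Z(X,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $W$ be the sum of $e_B$ over the $(k+1)$-subsets $B\subset S$ for which $G(X,B)$ lies in $[\theta,\theta+n/2)$ modulo $n$. Then $\partial W=\sum_Ae_A\sum_b([b^+]-[b])$, where $b$ runs over the elements of $S\smallsetminus A$ for which $G(X,A,b)$ lies in this interval. We may also allow $b\in A$, since then $e_A[b]=e_A[b^+]=0$. The inner sum now telescopes to $[\beta_{X,S}(A)]-[\alpha_{X,S}(A)]$, so $Z(X,S)=-\partial W$.

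(2) The map $\rho_{S'}$ kills $e_a$ if $a\notin S'$, and sends it to the corresponding edge of $S'$ otherwise. Moreover, $\rho_{S'}\rho_S=\rho_{S'}$.

(3) Consecutive elements of $S$ are at distance less than $2\ell$. Hence $\alpha_{X,S}(A)=b$ implies that $G(X,A,b)\in[\theta,\theta+3\ell)$ modulo $n$. This confines the last element of $A$ to a cyclic interval of length $O(\ell)$, which contains $O(1)$ elements of $S$. The same applies to $\beta$.
\end{proof}

Let $E$ be a set of pairwise disjoint edges of $S$. The \defn{link} $\lk_E$ is the linear map that sends $e_E\,\sigma$ to $\sigma$ for every simplex $\sigma$ disjoint from the edges of $E$, and kills the simplices that miss a vertex of one of these edges. It commutes with $\partial$ and does not increase the norm. Links of zigzag cycles are almost zigzag cycles again.

\begin{lemma}\label{lem:link}
If $E$ is a set of $j\leq k-1$ pairwise disjoint edges of $S$, then
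\[
\big\|\lk_EZ(X,S)-Z((X,E),S)\big\|=O(s^{k-j-1}).
\]
\end{lemma}

\begin{proof}
Let $U$ be the set of the $2j$ ends of the edges in $E$. The terms of $Z(X,S)$ with $E\subset A$ contribute to the link exactly those terms of $Z((X,E),S)$ that avoid $U$. By Lemma~\ref{lem:basic}(3), only $O(s^{k-j-1})$ terms are missing.

Consider now a nonzero term $e_A[b]$ that contains $U$ and has $E\not\subset A$. The set $U$ induces a union of paths in the cycle formed by the edges of $S$, so $E$ is its only perfect matching. Therefore at least $j+1$ of the factors $e_a$ and $[b]$ meet $U$. Either there are $O(1)$ choices for $j+1$ elements of $A$, or there are $O(1)$ choices for $j$ elements of $A$ and for $b$. Using Lemma~\ref{lem:basic}(3) in the second case, we get $O(s^{k-j-1})$ such terms.
\end{proof}

\subsection{Decomposition of fillings}
Let $S$ be an $\ell$-grid with $\ell\leq n^{1/10}$. A \defn{random halving} of $S$ is a $2\ell$-grid $S'\subset S$ obtained by choosing one of the two possible residue classes in each arc, uniformly and independently. An inner edge $e_a$ of $S$ is \defn{marked} if $a\notin S'$. The marked edges are pairwise disjoint, and $\rho_{S'}$ identifies the two ends of each of them.

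Let $\cE_j$ be the collection of all sets of $j$ marked edges lying in $j$ different arcs. Each arc contains $s/(2R)+O(1)$ marked edges, so for $j\leq m$ we have
\begin{equation}\label{eq:count}
|\cE_j|=\frac{(s/2)^j}{j!}\,\big(1+O(\eta)\big).
\end{equation}
For a nonempty $E\in\cE_j$, let $\pi_E\colon V\to V$ collapse the union of the arcs containing the edges of $E$ to one of its elements, and fix all other vertices.

We also need a modified norm on $3$-chains. In the norm $\|\cdot\|_S$, a tetrahedron that is the union of two disjoint inner edges of $S$ has weight $3/4$, and every other tetrahedron has weight $1$. We write $\Fill_S$ for the corresponding filling norm of $2$-cycles. It is at most $\Fill$ and also satisfies~\eqref{eq:stable}.

\begin{theorem}[Decomposition of fillings]\label{thm:decomposition}
Let $2\leq k\leq m$ and let $S'$ be a random halving of $S$. For every $(2k+1)$-chain $c$, the expected value of
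\[
N(c)=\sum_{j=0}^{k-2}\sum_{E\in\cE_j}\|\rho_{S'}\lk_Ec\|+\sum_{E\in\cE_{k-1}}\Big(\frac{k-1}{k}\,\|\rho_{S'}\lk_Ec\|+\frac1k\,\|\pi_E\lk_Ec\|_S\Big)
\]
is at most $\|c\|$.
\end{theorem}

\begin{proof}
By the triangle inequality we may assume that $c$ is a single simplex $\sigma$, which has $2k+2$ vertices. Let $J$ be the set of marked edges contained in $\sigma$, so that $|J|\leq k+1$. We have $\lk_E\sigma=0$ unless $E\subset J$, and $\rho_{S'}\lk_E\sigma=0$ unless $E=J$. Hence $N(\sigma)\leq1$ if $|J|\leq k-1$. If $|J|=k$, then only the terms with $\pi_E$ contribute. There are at most $k$ of them, so again $N(\sigma)\leq1$.

Suppose that $|J|=k+1$. Then $\pi_E\lk_E\sigma=0$ unless each edge of $E$ is the only edge of $J$ in its arc. If two edges of $J$ share an arc, at most one $E\in\cE_{k-1}$ has this property, and $N(\sigma)\leq1/k$.

Thus $N(\sigma)\leq1$ for every halving, unless $\sigma$ is the union of $k+1$ inner edges in different arcs. In that case these are the only inner edges in $\sigma$, and $J$ is a uniformly random subset of them. For each $(k-1)$-subset $E\subset J$, the tetrahedron $\pi_E\lk_E\sigma$ is a union of two inner edges and has weight $3/4$. Therefore
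\[
N(\sigma)=
\begin{cases}
1&\text{if }|J|\leq k-2,\\
1-\frac1{4k}&\text{if }|J|=k-1,\\
\frac34&\text{if }|J|=k,\\
\frac{3(k+1)}8&\text{if }|J|=k+1.
\end{cases}
\]
The expected value of $N(\sigma)-1$ is $2^{-k-1}$ times
\[
-\binom{k+1}{2}\frac1{4k}-\frac{k+1}4+\frac{3(k+1)}8-1=-1.\qedhere
\]
\end{proof}

\begin{remark}
The simpler inequality $\|c\|\geq\sum_E\|\rho_{S'}\lk_Ec\|$ holds for every halving, but it loses a constant factor. The link of $k$ edges in a zigzag cycle is typically a pair of points, which can be filled by one segment, whereas a cone uses two. The terms with $\pi_E$ recover this loss by stopping at two-dimensional links. They overcount the unions of $k+1$ marked edges, and the weight $3/4$ compensates for this on average.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
From now on $\theta$ is uniformly distributed in $\R/n\Z$, and $\EE_\theta$ denotes the average over $\theta$. The base of the induction is the following statement, whose proof occupies Section~\ref{sec:plane}.

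\begin{proposition}\label{prop:base}
For every $X\in V^{m-1}$ and every $\ell$-grid $S$,
\[
\EE_\theta\Fill_S\big(Z(X,S)\big)\geq 2s\,\big(1-O(\eta)\big).
\]
\end{proposition}

\begin{proposition}\label{prop:induction}
There are constants $C_1,\dots,C_m$, depending only on $m$, such that for every $1\leq k\leq m$, every $X\in V^{m-k}$ and every $\ell$-grid $S$,
\[
\EE_\theta\Fill\big(Z(X,S)\big)\geq\frac{2s^k}{k!}\,(1-C_k\,\ell\eta).
\]
\end{proposition}

\begin{proof}
The case $k=1$ follows from Proposition~\ref{prop:base}. Let $k\geq2$ and suppose that $C_1,\dots,C_{k-1}$ have been found. We will choose $C_k\geq1$, so that the claim is trivial for $\ell\geq n^{1/10}$, and we proceed by downward induction on $\ell$. None of the implied constants below depends on $C_k$.

For each $\theta$ let $c$ be a minimal filling of $Z(X,S)$, and let $S'$ be a random halving of $S$, independent of $\theta$. For $E\in\cE_j$ with $j\leq k-1$, the chain $\rho_{S'}\lk_Ec$ fills $\rho_{S'}\lk_EZ(X,S)$. By Lemmas~\ref{lem:link} and~\ref{lem:basic}(2), this cycle is within $O(s^{k-j-1})$ of $Z((X,E),S')$, and it equals $Z(X,S')$ when $j=0$. For every fixed $S'$, inequality~\eqref{eq:stable} and the induction hypotheses give
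\begin{align*}
\EE_\theta\|\rho_{S'}c\|&\geq\frac{2(s/2)^k}{k!}\,(1-2C_k\,\ell\eta),\\
\EE_\theta\|\rho_{S'}\lk_Ec\|&\geq\frac{2(s/2)^{k-j}}{(k-j)!}\,\big(1-O(\ell\eta)\big)\qquad\text{for }1\leq j\leq k-1.
\end{align*}
For $E\in\cE_{k-1}$, the map $\pi_E$ moves $O(s/R)$ elements of $S$, each of which appears in $O(1)$ terms of $Z((X,E),S)$. Hence $\pi_E\lk_Ec$ fills a cycle within $O(s/R)$ of $Z((X,E),S)$, and Proposition~\ref{prop:base} yields
\[
\EE_\theta\|\pi_E\lk_Ec\|_S\geq2s\,\big(1-O(\eta)\big).
\]

We insert these three estimates and~\eqref{eq:count} in Theorem~\ref{thm:decomposition}. In units of $2(s/2)^k/k!$, the main term coming from $\cE_j$ is $\binom kj$ for $j\leq k-2$, and it is $(k-1)+2$ for $j=k-1$. These numbers add up to $2^k$. We obtain
\[
\EE_\theta\|c\|\geq\frac{2s^k}{k!}\,\big(1-2^{1-k}C_k\,\ell\eta-C'\ell\eta\big)
\]
for a constant $C'$ that does not depend on $C_k$. Since $2^{1-k}\leq1/2$, the choice $C_k=\max\{1,2C'\}$ completes the induction.
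\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:induction} with $k=m$ and $S=V$. It shows that $\Fill(Z_\theta)\geq2n^m/m!-O(n^m\eta)$ for a set of values of $\theta$ of positive measure. Choose one of them for which Proposition~\ref{prop:facets} holds. By~\eqref{eq:stable},
\begin{equation}\label{eq:main}
\Fill([\partial Q_\theta])\geq\frac{2\,n^m}{m!}-O\big(n^{m-1/10}\big),
\end{equation}
and the theorem follows from Lemma~\ref{lem:steiner}.
\end{proof}

Inequality~\eqref{eq:main} has two more consequences. The first says that coning remains asymptotically optimal for every superlinear number of facets.

\begin{corollary}
Let $d\geq5$ be odd, and let $f=f(n)\leq\mu_d(n)$ satisfy $f/n\to\infty$. There are simplicial $d$-polytopes with $n$ vertices and $(1+o(1))f$ facets all of whose Steiner triangulations have size at least $(1-o(1))f$.
\end{corollary}

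\begin{proof}
Let $n'\leq n$ be maximal with $\mu_d(n')\leq f$, and take a polytope with $n'$ vertices satisfying~\eqref{eq:main}. Both its number of facets and its filling norm are $(1-o(1))f$. Stack $n-n'$ new vertices on facets, one at a time. This adds $O(n)$ facets. It does not decrease the filling norm, because sending a new vertex to a vertex of its facet maps the new boundary cycle to the old one. Now apply Lemma~\ref{lem:steiner}.
\end{proof}

\begin{corollary}
Let $d\geq3$ be odd. The number of bistellar flips needed in the worst case to transform the boundary of a simplicial $d$-polytope with $n$ vertices into the boundary of a simplex is $(1-o(1))\,\mu_d(n)$.
\end{corollary}

\begin{proof}
A bistellar flip changes the fundamental cycle of a sphere by the boundary of a $d$-simplex. After mapping any new vertices to $V$, a sequence of $r$ flips therefore gives a filling of norm at most $r+1$, and the lower bound follows from~\eqref{eq:main}. Conversely, the cone triangulation from a vertex is shellable~\cite{BruggesserMani}, and each shelling step changes the boundary by one bistellar flip~\cite{Pachner}.
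\end{proof}

\section{Two-dimensional zigzag cycles}\label{sec:plane}

In this section we fix $X\in V^{m-1}$ and an $\ell$-grid $S$. We write $g(a,b)=G(X,a,b)$, and abbreviate $\alpha_{X,S}$ and $\beta_{X,S}$ to maps $\alpha,\beta\colon S\to S$. The cycle to be filled is
\[
Z=Z(X,S)=\sum_{v\in S}\big([v][v^+][\alpha(v)]-[v][v^+][\beta(v)]\big).
\]
We first show that around most vertices it looks like the tiling of the plane by equilateral triangles.

\subsection{Flat charts}
An element of $S$ is \defn{deep} if it is at distance more than $(R+1)\ell$ from both ends of its arc. All but $O(R^2)$ elements are deep. We call $a\in S$ \defn{regular} if, for both $\gamma=\alpha$ and $\gamma=\beta$, the elements $a$ and $\gamma(a)$ are deep and
\begin{equation}\label{eq:regular}
\gamma(a+p\ell)=\gamma(a)-p\ell,\qquad\gamma\big(\gamma(a)-p\ell\big)=a+p\ell\qquad\text{for all }|p|\leq R.
\end{equation}

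\begin{lemma}\label{lem:regular}
The expected number of elements of $S$ that are not regular is $O(s\,n^{-3/10})$.
\end{lemma}

\begin{proof}
Fix a deep element $a$. For $b\in S$, the values of $\theta$ with $\alpha(a)=b$ form an interval $I_b$ of length $O(\ell)$. Thus $\alpha(a)$ fails to be deep with probability $O(R^2\ell/n)$. If $b$ is deep, then $I_b=(g(a,b-\ell),g(a,b)]$ modulo $n$.

Recall that $g$ is symmetric and has increments $1+O(\eps)$. Hence, for deep $b$ and $|p|\leq R$, the two intervals on which $\alpha(a+p\ell)=b-p\ell$ and $\alpha(b-p\ell)=a+p\ell$ have their endpoints within $O(R\ell\eps)$ of those of $I_b$. So~\eqref{eq:regular} holds for $\gamma=\alpha$ on all of $I_b$ except for a set of measure $O(R\ell\eps)$. Summing over $b$ gives a failure probability of $O(R\eps)$. The same argument applies to $\beta$. The expected number in the statement is thus $O(R^2+sR\eps)=O(s\,n^{-3/10})$.
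\end{proof}

Given $a\in S$, we apply $\alpha$ and $\beta$ alternately in both directions:
\[
\dots,\quad a_{-2}=\alpha(a_{-1}),\quad a_{-1}=\beta(a),\quad a_0=a,\quad a_1=\alpha(a),\quad a_2=\beta(a_1),\quad\dots
\]

\begin{definition}
The \defn{chart} at $a\in S$ is the map
\[
\chi_a\colon\{-R,\dots,R\}^2\to V,\qquad\chi_a(p,q)=a_q+(-1)^qp\ell.
\]
We call $a$ a \defn{center} if $a_q$ is regular for all $|q|\leq R$ and $\chi_a$ is injective. In this case the image of $\chi_a$ is a subset of $S$, called the \defn{patch} of $a$. The image of the $8R$ points with $|p|=R$ or $|q|=R$ is its \defn{rim}.
\end{definition}

By~\eqref{eq:regular}, applying $\alpha$ twice or $\beta$ twice to a regular element gives back that element. Therefore $a$ can be recovered from $q$ and $a_q$, provided that the earlier terms on the way from $a_0$ to $a_q$ are regular. In particular, for fixed $(p,q)$ the map $a\mapsto\chi_a(p,q)$ is injective on centers.

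\begin{lemma}\label{lem:centers}
The expected number of elements of $S$ that are not centers is $O(s\eta)$.
\end{lemma}

\begin{proof}
If some $a_q$ with $|q|\leq R$ is not regular, take one with $|q|$ minimal. Then $a$ is determined by $q$ and $a_q$. By Lemma~\ref{lem:regular}, the expected number of such $a$ is $O(Rs\,n^{-3/10})=O(s\eta)$.

It remains to study injectivity. We have $\arg(1+\eps h_2)=\eps\im h_2+O(1/n)$. The monomials of $h_2$ that involve both variables $a$ and $b$ of $g$ add up to $(z_a+z_{a+1})(z_b+z_{b+1})=4z_{a+b}+O(1/n)$. Consequently,
\[
g(a,b)=u(a)+u(b)+\frac{2\sqrt n}{\pi}\sin\frac{2\pi(a+b)}{n}+O(1)
\]
for a function $u$ that does not depend on $\theta$. It has increments $1+O(\eps)$, and satisfies $u(a+n)=u(a)+n$ and $u(a)=a+u_0+O(\sqrt n)$ for some number $u_0$. Put
\[
\delta=\frac{2\sqrt n}{\pi}\sin\frac{2\pi(\theta-2u_0)}{n},\qquad t=\frac n2+2\delta.
\]

All congruences below are modulo $n$. For every $a\in S$ we have $g(a,\alpha(a))\equiv\theta+O(\ell)$. Hence $a+\alpha(a)\equiv\theta-2u_0+O(\sqrt n)$, and the sine term of $g(a,\alpha(a))$ equals $\delta+O(1)$. In the same way, the sine term of $g(a,\beta(a))$ equals $-\delta+O(1)$. This gives
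\[
u(\alpha(a))\equiv\theta-\delta-u(a)+O(\ell),\qquad u(\beta(a))\equiv\theta-\delta+t-u(a)+O(\ell).
\]
By iteration,
\[
u(\chi_a(p,q))\equiv
\begin{cases}
u(a)+rt+O(R\ell)&\text{if }q=2r,\\
\theta-\delta-u(a)-rt+O(R\ell)&\text{if }q=2r+1.
\end{cases}
\]

Suppose that $\chi_a(p,q)=\chi_a(p',q')$ with $(p,q)\neq(p',q')$. Then $q\neq q'$. If $q-q'=2r$ is even, we get $rt\equiv O(R\ell)$, and doubling gives $4r\delta\equiv O(R\ell)$. Since $r\neq0$ and $r\delta=O(R\sqrt n)=o(n)$, this forces $\delta=O(R\ell)$. This is a condition on $\theta$ alone, of probability $O(R\ell/\sqrt n)=O(\eta)$. If $q-q'$ is odd, we get $2u(a)\equiv\theta-\delta-rt+O(R\ell)$ for some integer $r=O(R)$. For each $\theta$ and $r$ this has $O(R)$ solutions $a\in S$, for a total of $O(R^2)=O(s\eta)$.
\end{proof}

\begin{example}[Example~\ref{ex:three} continued]
With $\eps$ replaced by $0$ we have $\beta(\alpha(a))=a+n/2$, so $a_4=a$ and no chart is injective. The sphere formed by the two zigzags is then a thin tube. The purpose of the term $\eps z^{m+3}$ in the height function is to destroy this periodicity while keeping most vertices regular.
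\end{example}

Let $a$ be a center. We give the vertex $\chi_a(p,q)$ the \defn{position}
\[
p+\frac{1-(-1)^q}{4}+\frac{\sqrt3}{2}\,q\,i
\]
in the triangular lattice $\Z[\zeta]$, where $\zeta=e^{\pi i/3}$. If $v=\chi_a(p,q)$ is not on the rim, then~\eqref{eq:regular} gives $\alpha(\alpha(v))=\beta(\beta(v))=v$ and, with $\nu=(-1)^q$,
\begin{equation}\label{eq:neighbors}
v^+=\chi_a(p+\nu,q),\qquad\alpha(v)=\chi_a(p,q+\nu),\qquad\beta(v)=\chi_a(p,q-\nu).
\end{equation}
The predecessor of $v$ in $S$ is $\chi_a(p-\nu,q)$. The positions of the three vertices in~\eqref{eq:neighbors} differ from that of $v$ by $\nu$, $\nu\zeta$ and $\nu\bar\zeta$. So $(v,v^+,\alpha(v))$ is a positively oriented equilateral triangle and $(v,v^+,\beta(v))$ is a negatively oriented one, as shown in Figure~\ref{fig:chart}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.6,font=\footnotesize]
\coordinate (v) at (0,0);
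\coordinate (r) at (1,0);
\coordinate (l) at (-1,0);
\coordinate (a) at (0.5,0.866);
\coordinate (aa) at (-0.5,0.866);
\coordinate (b) at (0.5,-0.866);
\coordinate (bb) at (-0.5,-0.866);
\fill[blue!15] (v)--(r)--(a)--cycle;
\fill[red!15] (v)--(r)--(b)--cycle;
\draw (l)--(aa) (a)--(r)--(b) (bb)--(l) (a)--(bb) (aa)--(b);
\draw[very thick] (l)--(r) (aa)--(a) (bb)--(b);
\node at (-0.22,0.12) {$v$};
\node[right] at (r) {$v^+$};
\node[above] at (a) {$\alpha(v)$};
\node[above] at (aa) {$\alpha(v)^+$};
\node[below] at (b) {$\beta(v)$};
\node[below] at (bb) {$\beta(v)^+$};
\end{tikzpicture}
\caption{A vertex $v$ in an even row of a chart, with its two terms of $Z$ shaded. The thick segments are edges of $S$.}
\label{fig:chart}
\end{center}
\end{figure}

\subsection{Proof of Proposition~\ref{prop:base}}
We cut the patches into disjoint pieces by a random partition in the style of~\cite{CKR}, and measure triangles inside each piece by hyperbolic volume.

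\begin{proof}[Proof of Proposition~\ref{prop:base}]
Fix $\theta$, and let $b$ be the number of elements of $S$ that are not centers. By Lemma~\ref{lem:centers}, it suffices to show that
\begin{equation}\label{eq:goal}
\Fill_S(Z)\geq2|S|-O\big(b+sR^{-1/2}\big).
\end{equation}

Fix a linear order on the centers, and select each of their patches independently with probability $R^{-3/2}$. Assign every vertex to the first selected patch containing it, if there is one, and give it its position in that patch. The vertices assigned to one patch form a \defn{cell}. Define a $2$-cochain $\omega$ as follows. If the three vertices of a triangle lie in one cell, its value is the function $\vol$ of Appendix~\ref{app:volume} applied to their positions. Otherwise its value is $0$. Let $\bar\omega$ be the expected value of $\omega$.

Call a vertex \defn{safe} if it is not on the rim of any selected patch. Since $a\mapsto\chi_a(p,q)$ is injective on centers, each vertex lies on at most $8R$ rims. It is therefore unsafe with probability at most $8R^{-1/2}$. Equation~\eqref{eq:neighbors} and the observations accompanying it have two consequences.
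\begin{enumerate}[(i)]
\item If $v$ and $v^+$ are safe, then they lie in the same selected patches.
\item If $v$ and $\alpha(v)$ are safe and $v$ lies in a selected patch, then $\alpha(\alpha(v))=v$, and so $v$ and $\alpha(v)$ lie in the same selected patches. The same holds for $\beta$.
\end{enumerate}

We claim that $|\bar\omega(\partial\sigma)|\leq\|\sigma\|_S$ for every tetrahedron $\sigma$. If the four vertices of $\sigma$ lie in one cell, then $|\omega(\partial\sigma)|\leq1$ by Lemma~\ref{lem:volume}(2). Otherwise at most one face of $\sigma$ lies in a cell, and the same bound follows from Lemma~\ref{lem:volume}(1). Now let $\sigma$ be the union of two disjoint inner edges, and suppose that its four vertices are safe. By (i), either no face of $\sigma$ lies in a cell, or all four vertices lie in one cell and have positions $x,x+1,y,y+1$. By Lemma~\ref{lem:volume}(3), in both cases $|\omega(\partial\sigma)|\leq0.73$. Hence
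\[
|\bar\omega(\partial\sigma)|\leq0.73+32R^{-1/2}\leq\tfrac34,
\]
which proves the claim. It follows that $\Fill_S(Z)\geq\bar\omega(Z)$.

Finally we evaluate $\bar\omega$ on $Z$. The two terms of $Z$ indexed by $v$ always contribute at least $-2$ to $\omega(Z)$. They contribute exactly $2$ if $v$ lies in a selected patch and $v,v^+,\alpha(v),\beta(v)$ are safe, by (i), (ii) and Lemma~\ref{lem:volume}(1). There are $|S|-b$ patches with $M=(2R+1)^2$ vertices each, and every vertex lies in at most $M$ of them. So all but at most $2b$ vertices lie in at least $M/2$ patches. Such a vertex lies in no selected patch with probability at most $e^{-2\sqrt R}$. Therefore $\bar\omega(Z)\geq2|S|-O(b+sR^{-1/2})$, which gives~\eqref{eq:goal}.
\end{proof}

\appendix
\section{Volumes of ideal tetrahedra}\label{app:volume}

The \defn{Bloch--Wigner function} is $D(z)=\im\operatorname{Li}_2(z)+\arg(1-z)\log|z|$. It gives the signed volume of the ideal hyperbolic tetrahedron with vertices $\infty,0,1,z$. We use the following classical facts, for which we refer to~\cite[Chapter~I]{Zagier}. The function $D$ satisfies
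\[
D(\bar z)=D(1/z)=D(1-z)=-D(z),\qquad D(z^2)=2D(z)+2D(-z),
\]
and the maximum of $|D|$ is $D(\zeta)=1.0149\ldots$, where $\zeta=e^{\pi i/3}$. For distinct complex numbers $x_0,x_1,x_2$ put
\[
\vol(x_0,x_1,x_2)=\frac{1}{D(\zeta)}\,D\Big(\frac{x_2-x_0}{x_1-x_0}\Big).
\]
This function is alternating, so it defines a cochain. The five-term relation says that for a tetrahedron $\sigma$ with distinct vertices $x_0,\dots,x_3\in\C$,
\begin{equation}\label{eq:fiveterm}
|\vol(\partial\sigma)|=\frac{1}{D(\zeta)}\,\bigg|D\Big(\frac{(x_0-x_2)(x_1-x_3)}{(x_0-x_1)(x_2-x_3)}\Big)\bigg|.
\end{equation}

\begin{lemma}\label{lem:volume}
The cochain $\vol$ has the following properties.
\begin{enumerate}[(1)]
\item We have $|\vol|\leq1$, and $\vol=1$ on positively oriented equilateral triangles.
\item Every tetrahedron $\sigma$ satisfies $|\vol(\partial\sigma)|\leq1$.
\item If the vertices of $\sigma$ are four distinct points $x,x+1,y,y+1$ of $\Z[\zeta]$, then $|\vol(\partial\sigma)|\leq0.73$.
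\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the facts above. In part (3), the cross-ratio in~\eqref{eq:fiveterm} is $z^2$, where $z=y-x\in\Z[\zeta]$ and $z\neq0,\pm1$.

If $|z|=1$, then $z^2=\zeta^{\pm2}$. Since $-\zeta$ is the complex conjugate of $\zeta^2$, the duplication formula gives $D(\zeta^2)=\frac23D(\zeta)$.

Otherwise $|z|^2\geq3$, and $|D(z^2)|=|D(z^{-2})|$. With $r=|z|^{-2}$, the definition of $D$ gives
\[
|D(z^{-2})|\leq\operatorname{Li}_2(r)+\arcsin(r)\log(1/r).
\]
The right-hand side is increasing for $0<r\leq1/3$, because so are $\operatorname{Li}_2(r)$, $\arcsin(r)/r$ and $r\log(1/r)$. At $r=1/3$ it is less than $0.3663+0.3734=0.7397$, which is less than $0.73\,D(\zeta)$.
\end{proof}

\begin{thebibliography}{DEW23}

\bibitem[BDR04]{BDR}
A.~Below, J.~A. De~Loera and J.~Richter-Gebert, \emph{The complexity of finding small triangulations of convex 3-polytopes}, J. Algorithms \textbf{50} (2004), 134--167.

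\bibitem[BM71]{BruggesserMani}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[CKR05]{CKR}
G.~Calinescu, H.~Karloff and Y.~Rabani, \emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem[Deh10]{Dehornoy}
P.~Dehornoy, \emph{On the rotation distance between binary trees}, Adv. Math. \textbf{223} (2010), 1316--1355.

\bibitem[DEW23]{DEW}
P.~Doyle, M.~Ellison and Z.~Wang, \emph{Filling a triangulation of the 2-sphere}, arXiv:2303.10773, 2023.

\bibitem[DRS10]{DRS}
J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for algorithms and applications}, Algorithms and Computation in Mathematics, vol.~25, Springer, 2010.

\bibitem[Ell24]{Ellison}
M.~Ellison, \emph{Lower bounds and integrality gaps in simplicial decomposition}, arXiv:2404.01279, 2024.

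\bibitem[Gal63]{Gale}
D.~Gale, \emph{Neighborly and cyclic polytopes}, Proc. Sympos. Pure Math., vol.~VII, Amer. Math. Soc., 1963, pp.~225--232.

\bibitem[McM70]{McMullen}
P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika \textbf{17} (1970), 179--184.

\bibitem[MW71]{McMullenWalkup}
P.~McMullen and D.~W. Walkup, \emph{A generalized lower-bound conjecture for simplicial polytopes}, Mathematika \textbf{18} (1971), 264--273.

\bibitem[Pac91]{Pachner}
U.~Pachner, \emph{P.L. homeomorphic manifolds are equivalent by elementary shellings}, European J. Combin. \textbf{12} (1991), 129--145.

\bibitem[Pou14]{Pournin}
L.~Pournin, \emph{The diameter of associahedra}, Adv. Math. \textbf{259} (2014), 13--42.

\bibitem[Sta96]{Stanley}
R.~P. Stanley, \emph{Combinatorics and commutative algebra}, second ed., Birkh\"auser, 1996.

\bibitem[STT88]{STT}
D.~D. Sleator, R.~E. Tarjan and W.~P. Thurston, \emph{Rotation distance, triangulations, and hyperbolic geometry}, J. Amer. Math. Soc. \textbf{1} (1988), 647--681.

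\bibitem[Zag07]{Zagier}
D.~Zagier, \emph{The dilogarithm function}, Frontiers in number theory, physics, and geometry II, Springer, 2007, pp.~3--65.

\end{thebibliography}

\end{document}
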